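\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

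\title[Orbifold Chow rings for nonabelian reductions]
{The Orbifold Chow Ring of Nonabelian Hyperk\"ahler Deligne-Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hypertoric Deligne-Mumford stacks are Hamiltonian reductions of a cotangent
representation by an abelian group. We compute the rational orbifold Chow ring
of every Deligne-Mumford reduction of a cotangent representation by a reductive
group, with no restriction on the local groups. The answer is given by rational
functions and an explicit residue, and it specializes to the theorem of Jiang
and Tseng.
\end{abstract}
\maketitle

\section{Introduction}

A hypertoric DM stack is the Hamiltonian reduction of a cotangent
representation $T^*V$ by a diagonalizable group. Jiang and Tseng
\cite[Theorem 1.1]{JT1} computed its rational orbifold Chow ring. In this paper
we remove the assumption that the group is commutative.

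Let $G$ be a complex reductive group, possibly disconnected, with Lie algebra
$\fg$, and let $V$ be a representation of $G$. Put $M=V\oplus V^*$. Define
$\mu:M\to\fg^*$ by $\langle\mu(v,w),\xi\rangle=\langle w,\xi v\rangle$, and put
$Z=\mu^{-1}(0)$. For a character $\theta$ of $G$, let $Z^{ss}$ be the
$\theta$-semistable locus. We call $\cA=(G,V,\theta)$ a \emph{regular triple} if
all points of $Z^{ss}$ have finite stabilizers, that is, if
$$\X=\X(\cA):=[Z^{ss}/G]$$
is Deligne-Mumford. The torus $T=(\C^\times)^2$ acts on $\X$ by scaling $V$ and
$V^*$ with weights $t_1$ and $t_2$. We write $\hbar=t_1+t_2$ and
$\fq=\fg^*\otimes\C_\hbar$, so that $\mu:M\to\fq$ is $G\times T$-equivariant.

We first attach a ring of rational functions to $\cA$. Let $H\subset G$ be a
maximal torus, of rank $r$, with rational character space $L$. Put $W=N_G(H)/H$
and $S=\Sym(L)[t_1,t_2]$. Below, $\chi$ runs over the weights of $V$ with
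multiplicity and $\alpha$ over the roots. For a cocharacter $\nu$ of $H$ put
\begin{equation}\label{cnu}
c_\nu=\frac{\prod_{\chi(\nu)\le-2}(\chi+t_1)\prod_{\chi(\nu)\ge1}(t_2-\chi)}
{\prod_{\alpha(\nu)\le-1}\alpha\ \prod_{\alpha(\nu)\le-2}(\alpha+\hbar)},
\qquad [f]_\nu=\sum_{w\in W}w(fc_\nu).
\end{equation}
Call $\nu$ \emph{neutral} if it is the restriction to the diagonal torus of a
homomorphism $SL_2\to G$, possibly trivial. There are finitely many neutral
cocharacters. Call $\nu$ \emph{unstable} if $\theta$ is not a nonnegative
combination of the $\chi$ with $\chi(\nu)\ge-1$ and the $-\chi$ with
$\chi(\nu)\le0$. Define
\begin{align*}
\cL&=\text{span}\{[f]_\nu:\ \nu\text{ neutral},\ f\in S\},\\
\cL^-&=\text{span}\{[f]_\nu:\ \nu\text{ unstable},\ f\in S[\hbar^{-1}]\},
\end{align*}
and let $\cR$ be the algebra generated by $\cL$. The poles along $\alpha=0$
cancel in \eqref{cnu}. By Chevalley's theorem, elements of $\cR$ are therefore
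$G$-invariant rational functions on $\fg\times\mathrm{Lie}\,T$ whose
denominators are powers of $\det(\hbar+\mathrm{ad})$. In particular they can be
restricted to the Lie algebra of any subgroup of $G$.

Next we define a residue. Fix a faithful representation of $G$. Its trace form
gives an inner product on $L$. A \emph{flat} is a subspace
$F\subset L\oplus\Q t_1\oplus\Q t_2$ which is spanned by some of the weights
$\chi+t_1$, $t_2-\chi$ of $M$ and which projects isomorphically onto its image
$\overline F\subset L$. There are unique $p_1,p_2\in\overline F$ with
$$F=\{x+(p_1,x)t_1+(p_2,x)t_2:\ x\in\overline F\}.$$
Put $p_F=p_1+p_2$. Put $\delta_F=p_1-p_2$ if $|p_1|\ge|p_2|$, and
$\delta_F=p_2-p_1$ otherwise. Fix $\zeta\in L_\R$ whose coordinates in a
rational basis, together with $1$, are linearly independent over $\Q$. A flag of
flats $F_0\subset\dots\subset F_r$, with $\dim F_k=k$, is \emph{active} if
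\begin{equation}\label{active}
\theta+\varepsilon p_{F_r}+\varepsilon^2\zeta\ \in\
\R_{>0}\delta_{F_1}+\dots+\R_{>0}\delta_{F_r}
\end{equation}
for all small $\varepsilon>0$. The $\delta_{F_k}$ then form a basis of $L$. Let
$z_k\in F_k$ be the lift of $\delta_{F_k}$. For a rational function $f$, use
$z_1,\dots,z_r,t_1,t_2$ as coordinates and set
\begin{equation}\label{residue}
\langle f\rangle=\frac1{|W|}\sum_{F_\bullet\text{ active}}
\frac{\Res_{z_r=0}\cdots\Res_{z_1=0}(f\omega)}
{|\det(\delta_{F_1},\dots,\delta_{F_r})|},\qquad
\omega=\frac{\hbar^r\prod_\alpha\alpha(\alpha+\hbar)}
{\prod_\chi(\chi+t_1)(t_2-\chi)}.
\end{equation}
The determinant is taken in a basis of the character lattice of $H$. Put
$$\cJ=\{f\in\cR:\ \langle ff'\rangle=0\text{ for all }f'\in\cR\}.$$

We now add the twisted sectors. For a finite subgroup $\Gamma\subset G$ with
centralizer $G_\Gamma$, the triple $(G_\Gamma,V^\Gamma,\theta)$ is again
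regular. We denote the objects attached to it by $\X_\Gamma$, $H_\Gamma$,
$\cR_\Gamma$, $\langle\ \rangle_\Gamma$, and so on, always using the trace form
fixed for $G$. If $\Gamma$ is generated by $g$, we use the subscript $g$. Define
$$\Q[\cA]=\bigoplus_{[g]}(\cR_g/\cJ_g)\,y^g,\qquad
\deg y^g=\dim(V/V^g)-\dim(\fg/\fg^g),$$
where $[g]$ runs over the conjugacy classes of elements of finite order.
Conjugation identifies the summands defined by different representatives of a
class. Pair the summands of $g$ and $g^{-1}$ by
$(fy^g,f'y^{g^{-1}})=\langle ff'\rangle_g$, and declare all other pairs of
summands orthogonal.

Let $\mathbf k=(k_1,k_2,k_3)$ generate a finite group $\Gamma\subset G$, with
$k_1k_2k_3=1$. Decompose the virtual representation $\cT=M-\fg-\fq$ into weight
spaces $\cT_\psi$ for $H_\Gamma\times T$, and put
\begin{equation}\label{npsi}
n_\psi=\sum_{i=1}^3\age(k_i,\cT_\psi)-\dim\cT_\psi+\dim\cT_\psi^\Gamma .
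\end{equation}
Let $o_{\mathbf k}$ be the homogeneous part of degree $\sum n_\psi$ of the
power series $\prod(1+\psi)^{n_\psi}$. The multiplication on $\Q[\cA]$ is
prescribed by
\begin{equation}\label{product}
(f_1y^{g_1}\cdot f_2y^{g_2},\,f_3y^{g_3})
=\sum_{\mathbf k}\langle f_1f_2f_3\,o_{\mathbf k}\rangle_\Gamma .
\end{equation}
The sum is over simultaneous conjugacy classes of such triples with $k_i$
conjugate to $g_i$. On the right, $f_i$ is viewed in $\cR_{k_i}$ and restricted
to $\mathrm{Lie}\,H_\Gamma$. Our main result is the following.

\begin{thm}\label{main}
Let $\cA=(G,V,\theta)$ be a regular triple.
\begin{enumerate}
\item Formula \eqref{product} has finitely many nonzero terms and determines a
product on $\Q[\cA]$. There are isomorphisms of graded $\Q$-algebras
$$A^*_{orb,T}(\X)\cong\Q[\cA],\qquad
A^*_{orb}(\X)\cong\frac{\Q[\cA]}{(t_1,t_2)}.$$
\item For each $g$, the inclusion $\cL_g\subset\cR_g$ induces an isomorphism
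$$\cL_g/(\cL_g\cap\cL_g^-)\cong\cR_g/\cJ_g .$$
\end{enumerate}
\end{thm}

One does not need to know in advance which sectors are nonempty, since the empty
ones contribute zero. If $G$ is abelian, then $\cR_g=S$, part (2) gives the
matroid relations, and \eqref{product} becomes the product by ceiling functions
of \cite{JT1}; see Section \ref{app}. Two features of the hypertoric case hold
in general.

\begin{cor}\label{cor}
The cycle map from $A^*_{orb}(\X)$ to the rational Chen-Ruan cohomology of $\X$
is an isomorphism. Up to isomorphism, the graded ring $A^*_{orb}(\X)$ is the same
for all $\theta$ such that $(G,V,\theta)$ is regular.
\end{cor}

The proof has to deal with two phenomena which do not occur for abelian groups.
First, Chern classes of representations need not generate the Chow ring of a
sector. We use virtual cycles cut out in linear subspaces of $M$, and these give
the functions \eqref{cnu}. Second, the maps from $3$-twisted sectors to twisted
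sectors change the group, and may change its rank. The restriction of $f_i$ in
\eqref{product} can have poles along weights of $\fg$ that are not roots of
$G_\Gamma$, so it need not belong to $\cR_\Gamma$. The central step,
Theorem \ref{integral}, shows that \eqref{residue} still computes the integral.
It is proved by crossing walls in the directions $-\delta_F$, which keep the
level sets away from the singularities of the fixed loci in $Z$.

Our coefficients are rational throughout, and the splitting $M=V\oplus V^*$ is
essential. Example \ref{sharp} shows that for a general symplectic
representation a class is not determined by its rational function.

For abelian $G$, the orbifold cohomology was also computed by Goldin and Harada
\cite{GH}. Integral coefficients were treated by Edidin \cite{Ed}, and quantum
multiplication by divisors in \cite{JT2}. For nonabelian $G$, Hausel and
Proudfoot \cite{HP} described the image of the Kirwan map in the untwisted
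sector, assuming that this map is surjective after localization. McGerty and
Nevins \cite{MN} proved Kirwan surjectivity for quiver varieties. We make no
such assumption. From \cite{Ma,HP} we take the idea of obtaining relations from
an integration pairing. The integrand $\omega$ goes back to \cite{MNS}, and the
sum over flags is modelled on \cite{GK,SzV}. The use of nilpotent orbits in
Section \ref{cycles} is a Chow-theoretic form of a method applied to
Borel-Moore homology by Davison \cite{Da} and Schiffmann and Vasserot \cite{SV}
for quivers, and by Gubarevich \cite{Gu} for cotangent representations. For the
orbifold product of a quotient stack we rely on \cite{EJK}.

Section \ref{stacks} describes the stacks and their inertia stacks. In Section
\ref{cycles} we find generators for the Chow groups and compare these groups
with cohomology. Section \ref{integrals} contains the residue formula. Theorem
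\ref{main} is proved in Section \ref{chow}, and Section \ref{app} contains
examples.

\subsection*{Conventions}
The ground field is $\C$. Chow groups and cohomology have rational coefficients,
and equivariant Chow groups are those of \cite{EG}. For a representation $U$ of
a torus, $\eu(U)$ is the product of its weights. For a cocharacter $\nu$, we
write $U_{\nu\ge j}$ for the sum of the $\nu$-weight spaces of weight at least
$j$, and $U^\nu$ for the fixed part. If $g$ has eigenvalues
$e^{2\pi\sqrt{-1}a_i}$ on $U$, with $0\le a_i<1$, then $\age(g,U)=\sum a_i$.
Equivariant integrals over stacks with proper $T$-fixed locus are defined by
localization.

\section{The Hyperk\"ahler DM Stacks}\label{stacks}

\subsection*{Regular triples}
Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant Hermitian metric
on $V$, hence on $M$. Let $\xi\mapsto\xi^*$ be the antilinear involution of
$\fg$ equal to $-1$ on $\mathrm{Lie}\,K$. Then $\|\xi\|^2=(\xi,\xi^*)$ is
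positive definite. The real moment map $\phi$ sends $m\in M$ to the Hermitian
element of $\fg$ such that
$$(\phi(m),x)=\langle xm,m\rangle\quad\text{for all }x=x^*\in\fg .$$
The trace form identifies $\theta$ with a $G$-invariant Hermitian element.

By \cite{King}, a point $m$ is semistable if and only if $\theta(\lambda)\ge0$
for every cocharacter $\lambda$ of $G$ with $m\in M_{\lambda\ge0}$. This holds
if and only if $\overline{Gm}$ meets $\phi^{-1}(\theta)$. For a regular triple
every point of $Z^{ss}$ is stable, so
\begin{equation}\label{stable}
Z^{ss}\cap M_{\lambda\ge0}=\emptyset\quad
\text{if }\lambda\ne0\text{ and }\theta(\lambda)\le0 .
\end{equation}
A triple is regular, for instance, when $\theta$ lies in no proper subspace of
$L$ spanned by weights.

The annihilator of the image of $d\mu_m$ is $\{\xi:\xi m=0\}$. Hence $\X$ is a
smooth separated DM stack with tangent class $\cT$. Its underlying orbifold is
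$[Z\cap\phi^{-1}(\theta)/K]$. Its coarse moduli space is projective over the
affine cone $Z/\!/G$. We call the fibre over the vertex the \emph{core}. The
core is proper and contains the $T$-fixed locus.

\begin{lem}\label{compact}
Let $\Gm$ act on $M\times\C^n$ by scalars. For $k\gg0$, a point $(m,s)$ is
semistable for the character $(\theta,k)$ of $G\times\Gm$ if and only if $m$ is
$\theta$-semistable and either $s\ne0$ or $0\notin\overline{Gm}$. The GIT
quotient is projective.
\end{lem}

\begin{proof}
Choose finitely many homogeneous generators of the ring of
$\theta$-semi-invariants on $M\times\C^n$. For $k\gg0$ each is either an
invariant of positive degree, or has weight $j\theta$, with $j>0$, and degree
less than $jk$. A monomial in them of weight $j(\theta,k)$, with $j>0$, involves
both kinds. Conversely, one generator of each kind suffices to form such a
monomial. The quotient is projective because all $G\times\Gm$-invariants are
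constant.
\end{proof}

\subsection*{Inertia stacks}

\begin{prop}\label{inertia}
For a finite subgroup $\Gamma\subset G$, the triple $(G_\Gamma,V^\Gamma,\theta)$
is regular and $\X_\Gamma=[Z^{ss}\cap M^\Gamma/G_\Gamma]$. Moreover
$$I\X=\coprod_{[g]}\X_g,\qquad
I\X\times_\X I\X=\coprod_{[\mathbf k]}\X_{\langle k_1,k_2\rangle},$$
where $[\mathbf k]$ runs over conjugacy classes of triples with product $1$
which generate a finite group. Finitely many terms are nonempty, and the age of
$\X_g$ is $\deg y^g$.
\end{prop}

\begin{proof}
We may assume that $\Gamma\subset K$. On $M^\Gamma$ the maps $\mu$ and $\phi$
take $\Gamma$-invariant values, so they are the moment maps of $G_\Gamma$. The
criterion using $\phi$ shows that a $G_\Gamma$-semistable point of $M^\Gamma$ is
$G$-semistable. The criterion using cocharacters gives the converse. The
decompositions and their finiteness hold for any DM quotient stack
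\cite[\S2]{EJK}. Finally, the ages of $g$ on $U$ and $U^*$ add up to
$\dim U/U^g$. Apply this to $U=V$ and $U=\fg$.
\end{proof}

\section{Cycles on Hyperk\"ahler DM Stacks}\label{cycles}

\subsection*{Linear cycles}
Let $i:Z\to M$ be the inclusion. Since $A^{G\times T}_*(M)=S^W$, every
$a\in A^{G\times T}_*(Z)$ has an associated rational function
$$\rho(a)=i_*a/\eu(\fq).$$
Its degree is the codimension of the restriction $a|_\X$.

We use localized top Chern classes of sections \cite[\S14.1]{Fu}. Recall their
behaviour in an exact sequence $0\to B'\to B\to B''\to0$ of vector bundles. The
operation defined by a section of $B$ is the operation of its image in $B''$,
followed by that of the induced section of $B'$ on the zero scheme. In
particular, if the section lies in $B'$, the operations for $B$ and $B'$ differ
by the factor $c_{top}(B'')$. See \cite[Theorems 6.3 and 6.5]{Fu}.

\begin{defn}
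An \emph{isotropic datum} $(P,N,E)$ consists of a parabolic subgroup
$P\supset H$ of the identity component $G^\circ$, a $P\times T$-stable subspace
$N\subset M$, and a $P$-stable subspace $E\subset\fg$, such that
$\langle\mu(N),E\rangle=0$.
\end{defn}

Then $\mu|_N$ is a section of $E^\perp\subset\fq$. Let $[N\cap Z]^{vir}$ be its
localized top Chern class. For $f\in A^*_{P\times T}(pt)=S^{W_P}$, push
$f\cap[N\cap Z]^{vir}$ forward along the proper map $G\times_P(N\cap Z)\to Z$.
Denote the result by $[P,N,E;f]$. Localization on $G/P$ gives
\begin{equation}\label{rho}
\rho([P,N,E;f])=\sum_{w\in W/W_P}w\left(
\frac{f\,\eu(M/N)}{\eu(\fg/\mathrm{Lie}\,P)\,\eu(\fq/E^\perp)}\right).
\end{equation}

A cocharacter $\nu$ of $H$ gives the isotropic datum $(P_\nu,N_\nu,E_\nu)$ with
$$\mathrm{Lie}\,P_\nu=\fg_{\nu\ge0},\qquad
N_\nu=V_{\nu\ge-1}\oplus(V^*)_{\nu\ge0},\qquad E_\nu=\fg_{\nu\ge2}.$$
Its cycles will be called \emph{cycles of type $\nu$}. By \eqref{rho}, their
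rational functions are exactly the $[f]_\nu$ with $f\in S$.

We also need a variant. Let $\lambda$ be a cocharacter of $H$, let $h$ be a
neutral cocharacter for the centralizer of $\lambda$, and put $\nu=k\lambda+h$
with $k\gg0$. Let $\fz_\lambda\subset\fh=\mathrm{Lie}\,H$ be the common kernel
of the roots and weights of $V$ that vanish on $\lambda$. It kills $V^\lambda$
and $\fg^\lambda$. Therefore
$$\mathbf D(\lambda,h)=(P_\nu,\ N_\nu,\ E_\nu\oplus\fz_\lambda)$$
is an isotropic datum. The rational functions of its cycles are
$\hbar^{-\dim\fz_\lambda}[f]_\nu$, and $N_\nu\subset M_{\lambda\ge0}$. Only
finitely many different data arise in this way.

\subsection*{Generators}
In the next two statements $\theta$ is any character, and the triple need not be
regular.

\begin{lem}\label{jordan}
Every $\xi\in\fg$ has a conjugate lying in $E$ for some datum
$(P,N,E)=\mathbf D(\lambda,h)$ with $\theta(\lambda)\le0$ and
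$\dim M/N=\mathrm{rank}(\xi|_V)$.
\end{lem}

\begin{proof}
Let $\xi=s+e$ be the Jordan decomposition. Complete $e$ to an
$\mathfrak{sl}_2$-triple commuting with $s$, with neutral element $h$.
Conjugate $s$ and $h$ into $\fh$. Let $\lambda$ be a general cocharacter of the
smallest subtorus whose Lie algebra contains $s$, with sign chosen so that
$\theta(\lambda)\le0$. The same roots and weights vanish on $s$ and on
$\lambda$. Hence $s\in\fz_\lambda$ and $e\in E_\nu$.

The kernel of $\xi$ on $V$ is the kernel of $e$ on $V^\lambda$. By
$\mathfrak{sl}_2$-theory its dimension is $\dim V_{\nu=0}+\dim V_{\nu=-1}$. So
the rank of $\xi$ is $\dim V_{\nu\le-2}+\dim V_{\nu\ge1}=\dim M/N$.
\end{proof}

\begin{prop}\label{generate}
The group $A_*^{G\times T}(Z)$ is spanned by the cycles of the data
$\mathbf D(\lambda,h)$ with $\theta(\lambda)\le0$.
\end{prop}

\begin{proof}
Let $A'$ be their span. The datum $\mathbf D(0,0)$ shows that $A'$ contains
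$S^W\cdot[Z]^{vir}$, where $[Z]^{vir}$ is the localized top Chern class of
$\mu:M\to\fq$. This settles the case $\fg=0$, so assume $\fg\ne0$.

Let $\cQ\subset\PP(\fg)\times M$ be the zero scheme of the section
$\langle\mu(m),\xi\rangle$ of $\mathcal O(1)\otimes\C_\hbar$. On $\cQ$, the map
$\mu$ is a section of $B=\ker(\fq\to\mathcal O(1)\otimes\C_\hbar)$ with zero
scheme $\PP(\fg)\times Z$. Its localized top Chern class, followed by
pushforward, gives
$$\Psi:A_*^{G\times T}(\cQ)\longrightarrow A_*^{G\times T}(Z).$$
Since $\int_{\PP(\fg)}c_{top}(B)=\pm1$, we have
$\Psi([\PP(\fg)]\times a)=\pm a$. So $\Psi$ is surjective. Consider two kinds of
classes on $\cQ$:
\begin{enumerate}
\item[(a)] Gysin pullbacks of classes on $\PP(\fg)\times M$;
\item[(b)] pushforwards of classes on $G\times_P(\PP(E)\times N)$, where
$(P,N,E)$ is one of the data in the statement.
\end{enumerate}
By the composition rule above, $\Psi$ sends (a) into $S^W\cdot[Z]^{vir}$. On
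$\PP(E)\times N$ the section $\mu$ lies in the subbundle $E^\perp\subset B$, and
every class is pulled back from some $b\in A^*_{P\times T}(\PP(E))$. The
corresponding class (b) is sent to $[P,N,E;f]$, where
$f=\int_{\PP(E)}b\,c_{top}(B/E^\perp)$. It remains to show that (a) and (b) span
$A_*^{G\times T}(\cQ)$.

Let $\cQ_k$ and $\cQ_{\le k}$ be the loci where $\xi|_V$ has rank $k$ and rank
at most $k$. The quadratic form $q_\xi(m)=\langle\mu(m),\xi\rangle$ has rank
$2\,\mathrm{rank}(\xi|_V)$. Take one of our data with $\dim M/N=k$. For
$\xi\in E$ the subspace $N$ is isotropic for $q_\xi$, so $\xi|_V$ has rank at
most $k$. Put $\cQ_E=\cQ\cap(\PP(E)\times M)$. We get a proper map
$G\times_P\cQ_E\to\cQ_{\le k}$. By Lemma \ref{jordan}, these finitely many maps
are jointly surjective over $\cQ_k$. Over $\cQ_k$ they are therefore jointly
surjective on rational Chow groups.

Let $\PP(E)^\circ$ be the open set where the rank is $k$, and let $\cQ_E^\circ$
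be the part of $\cQ_E$ over it. For such $\xi$, the polar form of $q_\xi$
induces an injection $M/N\to N^*$, since otherwise $q_\xi$ would have rank less
than $2k$. Thus $q_\xi$ is a nonconstant affine function on every coset
$m+N\ne N$. It follows that the complement of $\PP(E)^\circ\times N$ in
$\cQ_E^\circ$ is an affine bundle over
$\PP(E)^\circ\times((M/N)\setminus0)$.

Hence $A_*^{P\times T}(\cQ_E^\circ)$ is generated over
$A^*_{P\times T}(\PP(E))$ by the restrictions of two classes on $\cQ_E$: the
class $[\PP(E)\times N]$ and the Gysin pullback of $[\PP(E)\times M]$. Their
multiples push forward to classes of kinds (b) and (a), respectively. The
excision sequence for $\cQ_{\le k-1}\subset\cQ_{\le k}$ and induction on $k$
finish the proof.
\end{proof}

\begin{cor}\label{neutral}
For a regular triple, $A_T^*(\X)$ is spanned by the cycles of neutral type.
\end{cor}

\begin{proof}
By \eqref{stable}, the cycles with $\lambda\ne0$ restrict to zero. If $\X$ is
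nonempty then $\fz_0=0$, because $\fz_0$ acts trivially on $M$.
\end{proof}

\subsection*{The cycle map}
The next proof uses the diagonal argument of Ellingsrud and Str{\o}mme
\cite{ES}.

\begin{prop}\label{cycle}
For a regular triple, the cycle maps $A^*(\X)\to H^*(\X)$ and
$A_T^*(\X)\to H_T^*(\X)$ are isomorphisms. The module $A_T^*(\X)$ is free over
$\Q[t_1,t_2]$, and the pairing $\int_\X ab$ on it is nondegenerate.
\end{prop}

\begin{proof}
The stack $\X\times\X$ comes from a regular triple for $G\times G$, whose
neutral cocharacters are the pairs of neutral cocharacters of $G$. By Corollary
\ref{neutral}, $A^*(\X\times\X)$ is spanned by external products. Let
$\Gm\subset T$ be the diagonal. By the graded Nakayama lemma,
$A^*_{\Gm\times\Gm}(\X\times\X)$ is spanned by external products of
$\Gm$-equivariant classes.

By Lemma \ref{compact}, the stack
$$\X_{(n)}=[((\X\times\C^n)\setminus(\text{core}\times0))/\Gm]$$
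is smooth, proper and Deligne-Mumford. Its square is open in a vector bundle
over $[\X/\Gm]^2$. So the class of its diagonal has the form
$\sum a_i\times b_i$, with $a_i,b_i$ algebraic. Every Chow or cohomology class
$c$ on $\X_{(n)}$ then equals $\sum(\int ca_i)b_i$. Hence the cycle map of
$\X_{(n)}$ is bijective. The removed locus has codimension at least $n$. Letting
$n$ grow, we find that $A^*_{\Gm}(\X)\cong H^*_{\Gm}(\X)$, and that
$H^j_{\Gm}(\X)$ is pure of weight $j$.

The coarse space of $\X$ is proper over a cone which $\Gm$ contracts to its
vertex. So $H^j(\X)$ is the cohomology of the core, and has weights at most $j$.
The map $H^j(\X)\to H^{j-1}_{\Gm}(\X)(-1)$ in the Gysin sequence is therefore
zero. Thus $H^*(\X)$ is the quotient of $H^*_{\Gm}(\X)$ by the equivariant
parameter. The same is always true for Chow rings, so $A^*(\X)\cong H^*(\X)$.

In particular $H^*(\X)$ is even, and $H_T^*(\X)$ is free. Homogeneous lifts of a
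basis of $A^*(\X)$ generate $A_T^*(\X)$ and map to a basis of $H_T^*(\X)$. This
proves the equivariant statement. Nondegeneracy follows from freeness,
localization, and Poincar\'e duality on the fixed locus.
\end{proof}

\section{Integrals over Twisted Sectors}\label{integrals}

In this section we prove the following formula. Note that the classes in it come
from different groups.

\begin{thm}\label{integral}
Let $\cA$ be a regular triple, let $\Gamma\subset G$ be finite, and let
$\Gamma_1,\dots,\Gamma_n$ be subgroups of $\Gamma$. For
$a_j\in A_*^{G_{\Gamma_j}\times T}(Z\cap M^{\Gamma_j})$ we have
$$\int_{\X_\Gamma}\prod_j a_j|_{\X_\Gamma}
=\Big\langle\prod_j\rho(a_j)\Big\rangle_\Gamma .$$
\end{thm}

We assume that $\Gamma\subset K$. Throughout this section $H$, $W$, $r$, roots
and flats refer to $(G_\Gamma,V^\Gamma)$, and $H\cap K$ is a maximal torus of
$G_\Gamma\cap K$. The symbols $M$, $\fg$, $\fq$ and $\mu$ still refer to
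$(G,V)$.

For a flat $F$, let $D_F\subset H\times T$ be the subtorus whose Lie algebra is
the annihilator of $F$. Put $H_F=(H\times T)/D_F$, and let $\Lambda_F\subset F$
be its character lattice. For a representation $U$ of $H\times T$, let $U_F$ be
its $D_F$-fixed part. This is the sum of the weight spaces with weight in $F$.

\subsection*{Smooth fixed loci}
Put
$$Z_F^{sm}=\{m\in Z\cap M_F^\Gamma:\ d\mu_m:M_F\to\fq_F\text{ is surjective}\}.$$
Surjectivity is preserved by taking invariants. Hence $Z_F^{sm}$ is smooth, and
near it each $Z\cap M_F^{\Gamma_j}$ is a submanifold of $M_F^{\Gamma_j}$ with
normal bundle $\fq_F^{\Gamma_j}$.

The cycle $a_j$ has a class in
$H^*_{H\times T}(M^{\Gamma_j},M^{\Gamma_j}\setminus Z)$. Restrict this class to
$M_F^{\Gamma_j}$. Near $Z_F^{sm}$ it is the image, under the Thom isomorphism,
of a class on $Z\cap M_F^{\Gamma_j}$. Let $b_{j,F}$ be the restriction of the
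latter to $Z_F^{sm}$. After inverting the characters outside $F$, put
$$\gamma_F=\prod_j\frac{b_{j,F}}{\eu(\fq^{\Gamma_j}/\fq_F^{\Gamma_j})}.$$

\begin{lem}\label{compatible}
If $F'\subset F$, then $Z_F^{sm}\cap M_{F'}\subset Z_{F'}^{sm}$, and on this
locus $\gamma_F=\gamma_{F'}$ after inverting the characters outside $F'$. On
$Z_F^{sm}\cap Z^{ss}$, the class $\gamma_F$ is the pullback of
$\prod a_j|_{\X_\Gamma}$. For the zero flat, $\gamma_0=\prod\rho(a_j)$.
\end{lem}

\begin{proof}
The inclusion follows by taking $D_{F'}$-invariants. The Thom class used above
is the pullback by $\mu$ of the Thom class of $\fq_F^{\Gamma_j}$. The
restriction of the latter to $\fq_{F'}^{\Gamma_j}$ is the Thom class of that
space times $\eu(\fq_F^{\Gamma_j}/\fq_{F'}^{\Gamma_j})$. Hence
$b_{j,F'}=b_{j,F}\eu(\fq_F^{\Gamma_j}/\fq_{F'}^{\Gamma_j})$, which proves the
first assertion. The same argument for $M_F^{\Gamma_j}\subset M^{\Gamma_j}$
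proves the second. For the zero flat we have $M_F=0$ and $\fq_F=0$, so $b_{j,0}$
is the polynomial $i_*a_j$.
\end{proof}

\subsection*{Safe levels}
Identify $L_\R$ with the Hermitian part of $\mathrm{Lie}\,H$. For
$\eta\in\overline F_\R$ put
$$Y_F(\eta)=Z\cap M_F^\Gamma\cap\phi^{-1}(\eta).$$
The $H$-part of every weight of $M_F$ pairs to $1$ with $p_F$. So
$(\phi(m),p_F)=\|m\|^2$ on $M_F$, and $\phi$ is proper there.

\begin{defn}
A point $\eta\in\overline F_\R$ is \emph{safe} for $F$ if $(\eta,\alpha)\ne0$
for all roots $\alpha\in F$, and $(\eta,\beta)<0$ for all weights $\beta$ of $H$
on $\fg$ with $\hbar-\beta\in F$. It is \emph{generic} if it lies in no proper
rational subspace of $\overline F_\R$.
\end{defn}

\begin{lem}\label{safe}
\begin{enumerate}
\item If $\eta$ is safe for $F$, then $Y_F(\eta)\subset Z_F^{sm}$.
\item If $\eta$ is safe for $F\ne0$, then so is $\eta-s\delta_F$ for every
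$s\in\R$, and $Y_F(\eta-s\delta_F)$ is empty for $s\gg0$.
\item If $\dim F=r$, then $\eta_F=\theta+\varepsilon p_F+\varepsilon^2\zeta$ is
safe and generic for all small rational $\varepsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $d\mu_m:M_F\to\fq_F$ is not surjective at $m\in Y_F(\eta)$.
Then its image is annihilated by a nonzero $\xi=\sum\xi_\beta$, where
$\xi_\beta\in\fg$ has weight $\beta$ and $\hbar-\beta\in F$. Since $d\mu_m$ is
$D_F$-equivariant, $\xi$ annihilates all of $d\mu_m(M)$. So $\xi m=0$, and
$$0\le\|\xi^*m\|^2-\|\xi m\|^2=(\eta,[\xi,\xi^*])=([\eta,\xi],\xi^*)
=\sum_\beta(\eta,\beta)\|\xi_\beta\|^2<0,$$
a contradiction.

(2) If $\alpha\in F$, then $(p_1,\alpha)=(p_2,\alpha)=0$. If $\hbar-\beta\in F$,
then $(p_1,\beta)=(p_2,\beta)=-1$. So $\delta_F$ is orthogonal to all these
$\alpha$ and $\beta$, which gives the first assertion. If $Y_F(\eta')$ is
nonempty, then $\eta'$ lies in the closed cone spanned by the $H$-weights of
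$M_F^\Gamma$. Nonzero vectors of this cone pair positively with $p_F$. But
$\delta_F\ne0$ and $(\delta_F,p_F)=\big||p_1|^2-|p_2|^2\big|\ge0$. So
$-\delta_F$ is outside the cone, and so is $\eta-s\delta_F$ for $s\gg0$.

(3) Genericity follows from the choice of $\zeta$, and it implies the condition
on roots. Since $\theta$ is central in $\fg$, we have
$(\eta_F,\beta)=-2\varepsilon+\varepsilon^2(\zeta,\beta)$ whenever
$\hbar-\beta\in F$.
\end{proof}

Let $K_F$ be the subgroup of $G_\Gamma\cap K$ commuting with $D_F$. It acts on
the K\"ahler manifold $Z_F^{sm}$ with moment map $\phi$, and its roots are the
roots lying in $F$. Let $\Sigma_F$ be the union of the $Y_F(\eta)$ over all safe
$\eta$. By Lemma \ref{safe}(1) and the symplectic cross-section theorem
\cite[Theorem 26.7]{GS}, $\Sigma_F$ is a symplectic submanifold of $Z_F^{sm}$.
Along $Y_F(\eta)$ its normal space is the tangent space of the coadjoint orbit
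at $\eta$, with Euler class
$$\Delta_F(\eta)=\prod_{\alpha\in F,\ (\alpha,\eta)<0}\alpha .$$
The map $\phi$ from $\Sigma_F$ to the set of safe points is a proper moment map
for the compact form of $H_F$. Below, quotients of level sets are taken by
compact forms and regarded as symplectic orbifolds.

Suppose that $\dim F=k$, and that $z_{k+1},\dots,z_r,t_1,t_2$ span a complement
of $F$. Let $\eta$ be safe and generic. The weights occurring in any point of
$Y_F(\eta)$ span $F$, so $H_F$ acts with finite stabilizers. Thus
$$H^*_{H\times T}(Y_F(\eta))=
H^*(Y_F(\eta)/H_F)\otimes\Q[z_{k+1},\dots,z_r,t_1,t_2].$$
Elements of $F$ are nilpotent in this ring. We can therefore define
\begin{equation}\label{J}
J_F(\eta)=\int_{Y_F(\eta)/H_F}\gamma_F\,
\frac{\eu(\fq^\Gamma/\fq_F^\Gamma)}{\eu(M^\Gamma/M_F^\Gamma)}\,
\frac{\prod_\alpha\alpha}{\Delta_F(\eta)}
\ \in\ \Q(z_{k+1},\dots,z_r,t_1,t_2),
\end{equation}
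where the last fraction is read as a polynomial.

\subsection*{Localization and wall crossing}

\begin{lem}\label{localize}
For a flat $F$ of dimension $r$, let $n_F$ be the index of the image of
$\Lambda_F$ in the character lattice of $H$. For small rational $\varepsilon>0$,
$$\int_{\X_\Gamma}\prod_ja_j|_{\X_\Gamma}
=\frac1{|W|}\sum_{\dim F=r}\frac{J_F(\eta_F)}{n_F}.$$
\end{lem}

\begin{proof}
A point of $Z\cap M^\Gamma\cap\phi^{-1}(\theta)$ represents a $T$-fixed point
exactly when the identity component of its stabilizer in $G_\Gamma\times T$ is a
finite cover of $T$. After conjugation by $G_\Gamma\cap K$, this component is
$D_F$ for a flat $F$ of dimension $r$, unique up to $W$. So the fixed locus is
the disjoint union of the orbifolds $Y_F(\theta)/K_F$ over the $W$-orbits of
such flats. The Euler class of the normal bundle is
$$\eu(M^\Gamma/M_F^\Gamma)\Big/
\Big(\eu(\fq^\Gamma/\fq_F^\Gamma)\prod_{\alpha\notin F}\alpha\Big).$$

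The compact set $Y_F(\theta)$ consists of stable points. So it lies in
$Z_F^{sm}$, and $\theta$ is a regular value of $\phi$ there. For $\eta=\eta_F$
close to $\theta$, the space $Y_F(\eta)/H$ is then a bundle over
$Y_F(\theta)/K_F$ with fibre $K_F/(H\cap K)$. The fibre is oriented as the
opposite of the coadjoint orbit of $\eta$, so its tangent Euler class is
$\prod_{\alpha\in F}\alpha/\Delta_F(\eta)$. This class integrates over the fibre
to the order of the Weyl group of $K_F$, which is the stabilizer $W_F$ of $F$ in
$W$.

The kernel of $H\to H_F$ has order $n_F$. By Lemma \ref{compatible}, the
contribution of $Y_F(\theta)/K_F$ is therefore $J_F(\eta_F)/(n_F|W_F|)$. Sum
over the $W$-orbits.
\end{proof}

We recall the wall crossing formula of Guillemin and Kalkman \cite{GK}. Let a
compact torus act on a symplectic manifold with proper moment map. Let
$\eta_\pm$ be regular values on the two sides of a wall, near a general point
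$\eta_0$ of that wall. Let $u$ be a character which restricts to a generator on
the circle annihilating the wall, and which points towards $\eta_+$. For an
equivariant class $b$, the integral over the reduction at $\eta_+$ minus the
integral at $\eta_-$ is the coefficient of $u^{-1}$ in the integral of
$b/\eu(\text{normal bundle})$ over the reduction at $\eta_0$ of the fixed locus
of the circle.

\begin{lem}\label{wall}
Let $\dim F=k>0$, let $\eta$ be safe and generic for $F$, and let $z_k\in F$
lift $\delta_F$. Then
$$J_F(\eta)=\sum_{F'}\frac1{n(F,F')}\Res_{z_k=0}J_{F'}(\eta').$$
The sum is over flats $F'\subset F$ of dimension $k-1$ such that
$\overline{F'}_\R$ contains a point $\eta'=\eta-s\delta_F$ with $s>0$. The number
$n(F,F')>0$ is the ratio of $z_k$ to a generator of $\Lambda_F/\Lambda_{F'}$.
Each $\eta'$ is safe and generic for $F'$.
\end{lem}

\begin{proof}
Move along the ray $\eta-s\delta_F$. By Lemma \ref{safe}(2), it consists of safe
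points and the level sets are eventually empty. The critical values of $\phi$ on
$\Sigma_F$ lie in the hyperplanes $\overline{F'}_\R$. As $\eta$ is generic, the
ray meets no rational subspace of codimension two. So it crosses these
hyperplanes transversally, one at a time, at generic points. A point of
$\overline{F'}_\R$ which is safe for $F$ is safe for $F'$ by definition.

The denominators in \eqref{J} are characters outside $F$. Expand their inverses
as power series in $F$, with coefficients in
$\Q(z_{k+1},\dots,z_r,t_1,t_2)$. The integrand becomes a series of
$H_F$-equivariant classes on $\Sigma_F$, and we apply the wall crossing formula
to each term.

Near the level $\eta'$, the fixed locus of the circle is $\Sigma_{F'}$. Its
normal bundle in $\Sigma_F$ has Euler class
$$\frac{\eu(M_F^\Gamma/M_{F'}^\Gamma)}{\eu(\fq_F^\Gamma/\fq_{F'}^\Gamma)}
\cdot\frac{\Delta_{F'}(\eta')}{\Delta_F(\eta')}.$$
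By Lemma \ref{compatible}, dividing the integrand of $J_F$ by this class gives
the integrand of $J_{F'}$. Elements of $F'$ are nilpotent on the reduction of
$\Sigma_{F'}$, so our expansion becomes the Laurent expansion at $z_k=0$.
Finally $z_k\equiv n(F,F')u$ modulo $F'$. Translation by a nilpotent class does
not change a residue, so the coefficient of $u^{-1}$ is
$n(F,F')^{-1}\Res_{z_k=0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Start from Lemma \ref{localize} and apply Lemma \ref{wall} $r$ times. A flag
$F_\bullet$ occurs exactly when $\eta_{F_r}=\sum s_k\delta_{F_k}$ with all
$s_k>0$, which is condition \eqref{active}. The last level set is the origin,
and $J_0(0)=\omega\prod\rho(a_j)$ by Lemma \ref{compatible}. Since
$$n_{F_r}\prod_kn(F_k,F_{k-1})=|\det(\delta_{F_1},\dots,\delta_{F_r})|,$$
we obtain \eqref{residue}.
\end{proof}

\section{Orbifold Chow Ring of $\X(\cA)$}\label{chow}

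We first determine the Chow ring of each sector and then the orbifold product.

\subsection{The module structure}

\begin{prop}\label{sector}
For a regular triple there is an isomorphism of graded $\Q[t_1,t_2]$-algebras
$\cR/\cJ\cong A_T^*(\X)$ which sends $\rho(a)$ to $a|_\X$ for every cycle $a$ of
neutral type. It identifies $\langle\ \rangle$ with $\int_\X$, and
$\cR=\cL+\cJ$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the polynomial algebra over $\Q[t_1,t_2]$ with one variable
for each homogeneous cycle of neutral type. It maps onto $\cR$ by definition,
and onto $A_T^*(\X)$ by Corollary \ref{neutral}. By Theorem \ref{integral}, the
functionals $\langle\ \rangle$ and $\int_\X$ pull back to the same functional
$\ell$ on $\mathcal P$. Consider the ideal $\{f:\ell(f\mathcal P)=0\}$. It is the
preimage of $\cJ$. By the nondegeneracy in Proposition \ref{cycle}, it is also
the kernel of $\mathcal P\to A_T^*(\X)$. This gives the isomorphism. The last
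assertion is Corollary \ref{neutral}.
\end{proof}

\begin{prop}\label{relations}
For a regular triple, $\cL\cap\cJ=\cL\cap\cL^-$.
\end{prop}

\begin{proof}
If $\nu$ is unstable, Farkas' lemma gives $\lambda$ with
$N_\nu\subset M_{\lambda\ge0}$ and $\theta(\lambda)<0$. So cycles of type $\nu$
vanish on $\X$. Theorem \ref{integral} then gives $\langle ff'\rangle=0$ for
$f\in\cL^-$ and $f'\in\cR$. Hence $\cL\cap\cL^-\subset\cJ$.

Conversely, an element of $\cL\cap\cJ$ is $\rho(a)$ for some $a$ with
$a|_\X=0$. By excision, $a$ comes from the unstable locus $Z^{us}$. So it
suffices to show that $\rho$ maps $A_*^{G\times T}(Z^{us})$ into $\cL^-$.
Pushforward from $G^\circ$ to $G$ is surjective and acts on rational functions
by symmetrization. We may therefore assume that $G$ is connected.

We use the instability stratification of $M$; see \cite[\S\S12--13]{Kir} and
\cite{Ho}. The unstable locus is a finite union of $G\times T$-stable strata,
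which can be ordered so that all initial unions are closed. Each stratum is
given by a cocharacter $\lambda$ with $\theta(\lambda)<0$ and an open subset
$O\subset M^\lambda$. The proper map $G\times_{P_\lambda}M_{\lambda\ge0}\to M$
has image the closure of the stratum. Over the stratum it is an isomorphism,
with source $G\times_{P_\lambda}(O\times M_{\lambda>0})$. In particular the
stabilizer of a point of $O$ lies in $P_\lambda$.

Let $G^\lambda$ be the centralizer of $\lambda$, and put
$Z^\lambda=Z\cap M^\lambda$. Given $b\in A_*^{G^\lambda\times T}(Z^\lambda)$,
pull it back to $Z^\lambda\times M_{\lambda>0}$. Apply the localized top Chern
class of $\mu$, which is a section of $\fq_{\lambda>0}$ there. Then push forward
along $G\times_{P_\lambda}(Z\cap M_{\lambda\ge0})\to Z$. Call the result
$\mathrm{Ind}_\lambda b$.

We claim that these classes span $A_*^{G\times T}(Z^{us})$. Write
$m=m_0+m_1+\cdots$ according to $\lambda$-weights, with $m_0\in O\cap Z$. For
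$j>0$, the part of weight $j$ of the equation $\mu(m)=0$ reads
$$d\mu_{m_0}(m_j)+(\text{terms in }m_1,\dots,m_{j-1})=0 .$$
The map $d\mu_{m_0}:M_{\lambda=j}\to\fq_{\lambda=j}$ is surjective, because no
nonzero element of $\fg_{\lambda=-j}$ kills $m_0$. So
$Z\cap(O\times M_{\lambda>0})$ is a tower of affine bundles over $O\cap Z$, of
the expected dimension. On this open set our operation is flat pullback, which
is surjective. The claim follows by excision and induction over the strata.

As in \eqref{rho}, with $W_\lambda$ the Weyl group of $G^\lambda$, we have
$$\rho(\mathrm{Ind}_\lambda b)=\sum_{w\in W/W_\lambda}w\left(\rho(b)\,
\frac{\eu(M_{\lambda<0})}{\eu(\fg_{\lambda<0})\eu(\fq_{\lambda<0})}\right).$$
By Proposition \ref{generate} for $(G^\lambda,V^\lambda)$, the function
$\rho(b)$ is a sum of terms $[f]_{\nu'}$ formed for that pair, with
$f\in S[\hbar^{-1}]$. Such a term contributes $[f]_\nu$, where
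$\nu=k\lambda+\nu'$ and $k\gg0$. This $\nu$ is unstable, since
$N_\nu\subset M_{\lambda\ge0}$.
\end{proof}

\subsection{The orbifold product}
The orbifold product \cite{CR,AGV}, in the form given in \cite{EJK}, is
$$a\cup_{orb}b=(\check{ev}_3)_*\big(ev_1^*a\cdot ev_2^*b\cdot e(Ob)\big).$$
Here $ev_i:I\X\times_\X I\X\to I\X$ records $k_i$, and $\check{ev}_3$ records
$k_3^{-1}=k_1k_2$. On the component $\X_\Gamma$ indexed by $\mathbf k$, the
obstruction bundle is
$$Ob=\big(T\X|_{\X_\Gamma}\otimes H^1(C,\mathcal O_C)\big)^\Gamma,$$
where $C\to\PP^1$ is the $\Gamma$-cover with three branch points and monodromy
$\mathbf k$. The same formulas define the $T$-equivariant product.

\begin{lem}\label{obstruction}
The equivariant Euler class of $Ob$ is the image of the polynomial
$o_{\mathbf k}\in A^*_{G_\Gamma\times T}(pt)$.
\end{lem}

\begin{proof}
The functor $U\mapsto(U\otimes H^1(C,\mathcal O_C))^\Gamma$ is exact. So the
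class of $Ob$ comes from the virtual representation
$(\cT\otimes H^1(C,\mathcal O_C))^\Gamma$ of $G_\Gamma\times T$. For a
representation $U$ of $\Gamma$, the rank formula of \cite{CR} says that
$$\dim(U\otimes H^1(C,\mathcal O_C))^\Gamma
=\sum_i\age(k_i,U)-\dim U+\dim U^\Gamma .$$
Apply it to each $\cT_\psi$. The weight $\psi$ then has the multiplicity
\eqref{npsi}. Hence $Ob$ has total Chern class $\prod(1+\psi)^{n_\psi}$ and rank
$\sum n_\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Apply Proposition \ref{sector} to each sector in Proposition \ref{inertia}. We
get an isomorphism of graded modules $\Q[\cA]\cong A^*_{orb,T}(\X)$. It carries
our pairing to the orbifold Poincar\'e pairing, which is nondegenerate by
Proposition \ref{cycle}. Part (2) follows from Propositions \ref{sector} and
\ref{relations}.

Let $b_i$ be the class corresponding to $f_iy^{g_i}$. The projection formula and
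Lemma \ref{obstruction} give
$$(b_1\cup_{orb}b_2,b_3)=\sum_{\mathbf k}\int_{\X_\Gamma}
ev_1^*b_1\cdot ev_2^*b_2\cdot ev_3^*b_3\cdot o_{\mathbf k}.$$
Each $f_i$ is a polynomial in the functions $\rho(a)$ of cycles on
$Z\cap M^{k_i}$, and $b_i$ is the same polynomial in the restrictions of those
cycles. Also $o_{\mathbf k}=\rho(o_{\mathbf k}\cap[Z\cap M^\Gamma]^{vir})$.
Apply Theorem \ref{integral}, with each $\Gamma_j$ equal to $\Gamma$ or to one
of the groups $\langle k_i\rangle$. The term of $\mathbf k$ becomes
$\langle f_1f_2f_3o_{\mathbf k}\rangle_\Gamma$. In particular this residue
depends only on the classes of the $f_i$, and it vanishes when $\X_\Gamma$ is
empty.

Thus the orbifold product satisfies \eqref{product}. By nondegeneracy it is the
only product that does. Finally, forgetting the $T$-action is a surjective ring
homomorphism whose kernel is generated by $t_1$ and $t_2$. \qed

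\subsection{Proof of Corollary \ref{cor}}
The first assertion is Proposition \ref{cycle}, applied to each sector.

For the second we use the deformation argument familiar for quiver varieties;
compare \cite[Appendix B]{HLR}. Let $\theta$ and $\theta'$ both give regular
triples, and view $\theta$ in $\fg^*$. A closed orbit in $\mu^{-1}(\theta)$
contains a point with $\phi=0$, whose stabilizer is the complexification of its
stabilizer in $K$. Multiplication by a suitable quaternion commutes with $K$ and
maps $\mu^{-1}(\theta)\cap\phi^{-1}(0)$ onto $Z\cap\phi^{-1}(\theta)$. So closed
orbits in $\mu^{-1}(\theta)$ have finite stabilizers. Hence all orbits in
$\mu^{-1}(\theta)$ are closed with finite stabilizers, and they are stable for
every character.

Now consider
$$\{(m,s,c)\in M\times\C\times\C:\ \mu(m)=cs^2\theta\},$$
with $\Gm$ scaling $(m,s)$. Take the stack quotient by $G\times\Gm$ of its
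$(\theta',k)$-semistable locus, for $k\gg0$. By Lemma \ref{compact} and the
previous paragraph, all stabilizers are finite and $d\mu$ is surjective on this
locus. The quotient is therefore a smooth proper DM stack over the $c$-line, and
the divisor $s=0$ is smooth over that line. The complement of the divisor has
fibre $\X(G,V,\theta')$ at $c=0$ and fibre $[\mu^{-1}(\theta)/G]$ at $c=1$.

By Ehresmann's theorem these fibres are diffeomorphic orbifolds with homotopic
almost complex structures. So their Chen-Ruan rings agree. The same conclusion
holds with $\theta$ in place of $\theta'$, which proves the assertion. \qed

\section{Applications}\label{app}

We first recover the theorem of Jiang and Tseng. Let $(N,\beta,\theta)$ be a
stacky hyperplane arrangement in the sense of \cite{JT1}, given by vectors
$b_1,\dots,b_m$. Then $G$ is diagonalizable, and $V=\C^m$ has weights
$\chi_1,\dots,\chi_m$ Gale dual to the $b_i$. Under $\chi_i\mapsto y^{b_i}$, the
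ring $\Sym(L)$ is the polynomial ring in the $y^{b_i}$ modulo the linear ideal
$Cir(\Delta_\beta)$ of \cite{JT1}. The only neutral cocharacter is $0$, so
$\cL_g=\cR_g=S$.

By Theorem \ref{main}(2), $\cJ_g$ is the $\hbar$-saturation of the ideal
generated by the $\eu(M^g_{\lambda<0})$ with $\theta(\lambda)<0$. The quotient
of $S$ by this ideal is the $T$-equivariant Chow ring of a Lawrence toric stack.
It is free over $\Q[t_1,t_2]$, since the Chow ring of that stack equals its
cohomology \cite{HS}. So the ideal is already saturated.

Suppose that $\X_g$ is nonempty, and put $\sigma=\{i:\chi_i(g)\ne1\}$. At
$t_1=t_2=0$ the generators become $\pm\prod y^{b_i}$, the product being over the
$i\notin\sigma$ with $\chi_i(\lambda)\ne0$. The vectors $(\chi_i(\lambda))_i$
span the linear relations among the $b_i$. The minimal supports that occur are
thus the circuits of the matroid contracted along $\sigma$. Every circuit
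occurs, because $\theta$ is generic. These are the matroid relations of
\cite{JT1}.

Write $\chi_i(g)=e^{2\pi\sqrt{-1}a_i}$ and $\chi_i(g')=e^{2\pi\sqrt{-1}a_i'}$,
with $0\le a_i,a_i'<1$, and put $\Gamma=\langle g,g'\rangle$. The sector
$\X_\Gamma$ is cut out transversally in $\X_{gg'}$ by the coordinates of
$M^{gg'}/M^\Gamma$. So
$\langle f\rangle_\Gamma=\langle f\eu(M^{gg'}/M^\Gamma)\rangle_{gg'}$ for
polynomials $f$. Evaluating \eqref{npsi} on each coordinate line turns
\eqref{product} into
$$y^g\cdot y^{g'}=y^{gg'}\prod_i(\chi_i+t_1)^{\lfloor a_i+a_i'\rfloor}
(t_2-\chi_i)^{\lceil a_i\rceil+\lceil a_i'\rceil-\lceil a_i+a_i'\rceil}.$$
The second exponent is the coefficient of $b_i$ in the vector $\epsilon$ of
\cite{JT1}. At $t_1=t_2=0$ we get their product, including the sign
$(-1)^{|\sigma_\epsilon|}$.

\begin{example}
This example has nonabelian local groups. Let $G=GL_2$, $\theta=\det$, and
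$$V=(\Sym^3\C^2\otimes{\det}^{-1})\oplus(\C^2)^{\oplus n}.$$
The distinct weights are $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,2)$. None is
parallel to $\theta$, so the triple is regular. If $\X_g$ is nonempty, then $g$
is killed by two independent weights. This leaves the classes of $1$, of
$s=\mathrm{diag}(-1,1)$, and of $c=\mathrm{diag}(\kappa,\kappa^2)$, where
$\kappa$ is a primitive cube root of unity. We have $\deg y^s=n$,
$\deg y^c=2n$, $\X_c=B\mu_3$ and $\langle1\rangle_c=1/3$.

Up to conjugacy there is one triple $\mathbf k$ of type $(s,s,c)$, and it
generates $\Gamma=S_3$. Here $G_\Gamma$ is the group of scalars, $V^\Gamma$ is a
line of weight one, and $o_{\mathbf k}=1$. So $(y^s\cdot y^s,y^c)=1$. There is
no triple of type $(s,s,s)$, as one sees by taking determinants. Hence
$$y^s\cdot y^s=3\,y^c+u\,y^1,$$
where $u$ is determined by $\langle uf\rangle=\langle f\rangle_s$ for all
$f\in\cR$. The term $3y^c$ comes from a pair of elements which lie in no common
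torus.
\end{example}

\begin{example}
The poles in \eqref{cnu} cannot be avoided. Let $G=SL_2\times\C^\times$, with
standard characters $x,y$ of the maximal torus, and let $\theta=y$. Take
$V=(\C^2\otimes\C_y)\oplus\C^2$. The triple is regular and $\dim\X=0$. Adding to
a vector of weight $y+x$ a vector of weight $-x$, taken either in $V$ or in
$V^*$, gives two points of $\X$. Their flats have the equations
$(x,y)=(t_1,-2t_1)$ and $(x,y)=(t_2,-\hbar)$. For a nonzero neutral $h$,
$$[1]_h=\frac{(t_2-y+x)(t_2+x)}{2x(\hbar+2x)}
-\frac{(t_2-y-x)(t_2-x)}{2x(\hbar-2x)} .$$
This function has degree zero and takes the values $0$ and $1$ at the two
points. No polynomial represents the same class.
\end{example}

\begin{example}\label{sharp}
The description by rational functions does not extend to all symplectic
representations. Keep $G$ and $\theta$ as in the previous example, and take
$$M=T^*(\C^2\otimes\C_y)\oplus\C^2\oplus\Sym^3\C^2 .$$
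The reduction $\X$ is Deligne-Mumford. Let $T$ be a maximal torus of the group
of $G$-linear automorphisms of $M$ which rescale the symplectic form, and define
$\rho$ as before. The torus acts on the last two summands with the same weight
$\hbar/2$.

Consider vectors $a+u+u'$, where $a$ has weight $y+x$, and $u\in\C^2$ and
$u'\in\Sym^3\C^2$ have weight $-x$. These weights span a flat which contains no
other weight of $M$. In suitable coordinates the moment map equation is
$u^2+u'^2=0$. So we obtain two isolated $T$-fixed points of $\X$, whose
equivariant classes are different. The automorphism which is $-1$ on
$\Sym^3\C^2$ and $1$ on the other summands exchanges them. It acts trivially on
$A_*^{G\times T}(M)$. Hence the closures of the two orbits have the same
rational function, although they give different classes on $\X$.
\end{example}

\noindent\textbf{Question.} Can one describe the orbifold Chow ring for an
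arbitrary symplectic representation by adjoining Euler classes of orthogonal
bundles to the rings $\cR_g$?

\end{document}
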